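\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quasi-nilpotency and the distance to the multipliers]{Quasi-nilpotency of generalized Volterra operators and the distance to the multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Volterra operator, multipliers, Dirichlet space, complete Pick kernels, Helson--Szeg\H{o} theorem}

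\begin{document}

\begin{abstract}
Chalmoukis and Stylogiannis proved that the generalized Volterra operator $T_g$ is quasi-nilpotent on a weighted space $\ell^p_A(\omega)$ whenever $T_g$ is a norm limit of operators $T_h$ whose symbols are multipliers. We determine, for all $1\le p<\infty$ and all doubling weights, when this condition is also necessary. This happens exactly when the space is contained in $\ell^1_A$, or $p=2$ and the space has the complete Pick property for an equivalent weight. The spectral radius of $T_g$ is then comparable to the distance from $g$ to the multipliers. In particular the converse holds on the Dirichlet space and fails on $\ell^p_A$ for $1<p<\infty$, $p\ne2$. The positive part rests on a Helson--Szeg\H{o} theorem for these complete Pick spaces. We also answer a question on the extension of Schur multipliers for lower triangular matrices.
\end{abstract}

\maketitle

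\section{Introduction}

We write $H(\bD)$ for the holomorphic functions in the unit disc and $\hat f(n)$ for the Taylor coefficients of $f$. A \emph{weight} is a sequence $\omega$ of positive numbers with $\liminf_n\omega_n^{1/n}\ge1$. For $1\le p<\infty$, the Banach space $X=\ell^p_A(\omega)$ consists of the $f\in H(\bD)$ with
\[ \norm{f}:=\Big(\sum_{n\ge0}|\hat f(n)|^p\omega_n\Big)^{1/p}<\infty . \]
When $\omega\equiv1$ we write $\ell^p_A$. For $p=2$ and $\omega_n=(n+1)^\alpha$, the values $\alpha=-1,0,1$ give the Bergman, Hardy and Dirichlet spaces.

A symbol $g\in H(\bD)$ defines the multiplication operator $M_gf=gf$ and the \emph{generalized Volterra operator} of Pommerenke \cite{Po},
\[ T_gf(z)=\int_0^zf(t)g'(t)\,dt . \]
Let $\Mult(X)$ and $T(X)$ be the sets of symbols for which $M_g$, respectively $T_g$, is bounded on $X$. For $g\in T(X)$ we denote by $r(T_g)$ the spectral radius, and we put
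\[ \dist(g):=\inf\{\norm{T_g-T_h}:h\in\Mult(X)\}. \]
Our starting point is the main theorem of Chalmoukis and Stylogiannis \cite{CS}, which followed a result of Limani and Malman \cite{LM} for spaces whose multiplier algebra is $H^\infty$.

\begin{thm}[\cite{CS}]\label{thm:CS}
Let $1<p<\infty$ and $\omega_n/\omega_{n+1}\to1$. Then $\Mult(X)\subseteq T(X)$, and $\sigma(T_g)=\{0\}$ whenever $\dist(g)=0$.
\end{thm}

Does this theorem account for all quasi-nilpotent operators $T_g$? Limani and Malman \cite{LM} proved that it does on $H^2$, and Limani and Nicolau \cite{LN} proved that it does not on the Bergman space. Both results use the description of the spectrum by Muckenhoupt or B\'ekoll\'e--Bonami weights \cite{AP,AC}, and the first also uses the Garnett--Jones distance formula \cite{GJ}. We know of no earlier answer for the Dirichlet space, or for $\ell^p_A$ with $1<p<\infty$, $p\ne2$.

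We begin with a quantitative form of Theorem \ref{thm:CS} that needs no regularity of the weight.

\begin{thm}\label{thm:general}
Let $1\le p<\infty$ and let $\omega$ be any weight. Then $\norm{T_h}\le2\norm{M_h}$ for $h\in\Mult(X)$. If $g,h\in T(X)$ and $\dist(h)=0$, then $\sigma(T_{g+h})=\sigma(T_g)$. Moreover $r(T_g)\le\dist(g)$ for every $g\in T(X)$.
\end{thm}

Our main result settles the converse for all \emph{doubling} weights, that is, those for which
\[ \omega_m/\omega_n\le C\max\Big\{\frac{m+1}{n+1},\frac{n+1}{m+1}\Big\}^{\kappa},\qquad m,n\ge0, \]
with some constants $C,\kappa$. No monotonicity is assumed.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$, let $\omega$ be doubling and $X=\ell^p_A(\omega)$. The following are equivalent.
\begin{enumerate}
\item[(a)] For $g\in T(X)$, the operator $T_g$ is quasi-nilpotent if and only if $\dist(g)=0$.
\item[(b)] There is a constant $C$ such that $r(T_g)\le\dist(g)\le C\,r(T_g)$ for all $g\in T(X)$.
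\item[(c)] Either $X\subseteq\ell^1_A$, or $p=2$ and for some constant $C$
\begin{equation}\tag{P}\label{P}
\frac1{\omega_n}\le\frac{C}{m+1}\sum_{k=0}^m\frac1{\omega_k}\qquad\text{whenever }m\le n .
\end{equation}
\end{enumerate}
In this case $\dist(g)\le C|\lambda|$ as soon as the four points $\pm\lambda,\pm i\lambda$ lie outside $\sigma(T_g)$.
\end{thm}

Every nondecreasing weight satisfies \eqref{P}. We shall see that a doubling weight satisfies \eqref{P} exactly when it is comparable to the weight of a complete Pick space. For the standard weights the theorem reads as follows.

\begin{cor}\label{cor:power}
For $\omega_n=(n+1)^\alpha$, statement {\rm(a)} holds if and only if $\alpha>p-1$, or $p\in\{1,2\}$ and $\alpha\ge0$. If $p=2$ and $\alpha\ge0$, then
\[ r(T_g)\le\dist(g)\le4\pi e\;r(T_g),\qquad g\in T(X). \]
\end{cor}

Theorem \ref{thm:main} makes no claim about weights that are not doubling. When (a) fails, it does not give another description of the quasi-nilpotent symbols. Here is one example on each side.

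\begin{exa}
For the Dirichlet space, $T(X)$ is the space $\mathcal X$ of functions $g$ for which $|g'|^2dA$ is a Carleson measure for $X$, and $\Mult(X)=H^\infty\cap\mathcal X$ \cite{St}. Thus $T_g$ is quasi-nilpotent if and only if $g$ is in the closure of $H^\infty\cap\mathcal X$ in $\mathcal X$. By Theorem \ref{thm:general}, the spectrum of any $T_g$ is then unchanged when a quasi-nilpotent $T_h$ is added.
\end{exa}

\begin{exa}
Let $1<p<\infty$, $p\neq2$, and let $(\nu_j,a_j)$ enumerate the pairs of integers $0\le a<\nu$. If $t_j$ grows fast enough, the symbol
\[ g(z)=\sum_j\frac{\nu_j}{t_j+1}\sum_{n\le t_j,\ n\equiv a_j\,(\mathrm{mod}\,\nu_j)}z^n \]
gives a bounded quasi-nilpotent operator on $\ell^p_A$, but $\dist(g)>0$. This is proved in Section \ref{sec:counter}.
\end{exa}

\section{Lower triangular matrices and complete Pick kernels}

This section presents the three tools used in the proofs. The first comes from a truncation inequality that also appears in \cite{CS}. Used directly, it replaces the summability kernels of that paper.

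\begin{lem}\label{lem:tri}
Let $A$ be a lower triangular matrix which is bounded on $\ell^p_A(\omega)$, and let $d_n>0$ be nonincreasing. Then
$\sum_nd_n\omega_n|\widehat{Af}(n)|^p\le\norm A^p\sum_nd_n\omega_n|\hat f(n)|^p$ for every power series $f$.
\end{lem}

\begin{proof}
The coefficients of $Af$ up to order $N$ depend only on those of $f$ up to order $N$. Hence the inequality holds when $d$ is the indicator of $[0,N]$. Every truncation of a nonincreasing $d$ is a combination of such indicators with nonnegative coefficients.
\end{proof}

The other two tools concern $p=2$. Put $D=z\frac d{dz}$ and $\Lambda=I+D$, and for $t>0$ write
\[ c_n=1/\omega_n,\qquad c(t)=c_{\lfloor t\rfloor},\qquad W(t)=\sum_{n\le t}c_n . \]

\begin{defn}
A \emph{smooth Pick function} for $\omega$ is a function $K(x)=\sum u_nx^n$ in $H(\bD)$ such that
\begin{enumerate}
\item[(K1)] $K(0)=1$, and $1-1/K$ has nonnegative Taylor coefficients;
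\item[(K2)] $u_n\asymp c_n$;
\item[(K3)] $|\Lambda^mK(x)|\le C_m|1-x|^{-m-1}c(1/|1-x|)$ in $\bD$, for all large integers $m$.
\end{enumerate}
\end{defn}

Condition (K1) says that $k_\zeta(z)=K(z\bar\zeta)$ is a complete Pick kernel \cite[Chapter 7]{AM}. For $\omega_n=(n+1)^\alpha$, $\alpha\ge0$, one can take $u_n=c_n$. Then (K1) is Kaluza's lemma on log-convex sequences \cite[Chapter 7]{AM}, and (K3) is the classical bound $\sum(n+1)^\beta x^n=O(|1-x|^{-\beta-1})$ for $\beta>-1$. Equivalent Pick norms for radially weighted Besov spaces were found in \cite{AHMR}. To include oscillating weights we need the following.

\begin{thm}\label{thm:kernel}
A doubling weight satisfying \eqref{P} has a smooth Pick function.
\end{thm}

Conversely, (K1) and (K2) imply \eqref{P} for doubling weights. Indeed, $1/((1-r)K(r))$ is then nondecreasing in $r$ and $K(r)\asymp W(1/(1-r))$, so $c_n\lesssim W(n)/(n+1)\lesssim W(m)/(m+1)$ for $m\le n$.

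The last tool is an analogue of the Helson--Szeg\H{o} theorem \cite[Chapter IV]{Ga}.

\begin{thm}\label{thm:HS}
Let $\omega$ be doubling, let $K$ be a smooth Pick function for $\omega$, and give $X=\ell^2_A(\omega)$ the equivalent norm with reproducing kernel $K(z\bar\zeta)$. If $g\in T(X)$ and $\pm1\notin\sigma(T_g)$, then there is $v\in T(X)$ such that
\[ \norm{T_v}\le2\pi e,\qquad|\Im v|\le\pi/2,\qquad\sup_{\bD}|\Re(g-v)|<\infty . \]
\end{thm}

We shall factor $|e^{2g}|$, up to constants, as the modulus of a quotient of two holomorphic potentials. The iteration that does this is the algorithm of Rubio de Francia, as used in \cite{CJR}, with equilibrium potentials in place of the maximal function. Energies defined by the real part of a reproducing kernel are studied in \cite{CH}.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$. The constants may depend on $p$, $\omega$ and the order of a derivative, and in Section \ref{sec:HS} also on $g$. We put $p'=p/(p-1)$. We use freely that $\norm h_\infty\le\norm{M_h}$.

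\section{Proof of the main theorems}

\subsection{Arbitrary weights}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $S_hf=h(0)f(0)+\int_0^zhf'$, so that $M_h=T_h+S_h$ and $DS_hf=hDf$. Apply Lemma \ref{lem:tri} to the matrix $M_h$ and the series $Df$, with $d_n=\max(n,1)^{-p}$. Together with $|h(0)|\le\norm{M_h}$, this gives $\norm{S_h}\le\norm{M_h}$. Hence $\norm{T_h}\le2\norm{M_h}$.

Comparing derivatives and values at $0$, we obtain
\begin{equation}\label{eq:factor}
I-T_{g+h}=S_{e^h}(I-T_g)M_{e^{-h}},
\end{equation}
a variant of an identity in \cite{LM}. If $h\in\Mult(X)$, the outer factors are invertible, with inverses $S_{e^{-h}}$ and $M_{e^h}$. Replace $g,h$ by $g/\lambda,h/\lambda$ and note that $0$ is always in the spectrum. We get $\sigma(T_{g+h})=\sigma(T_g)$ for multipliers $h$, and therefore $r(T_g)\le\dist(g)$.

If only $\dist(h)=0$, take multipliers $h_n$ with $\norm{T_{h-h_n}}\to0$. A point outside $\sigma(T_g)$ lies outside $\sigma(T_{g+h-h_n})=\sigma(T_{g+h})$ for large $n$. The other inclusion follows by symmetry.
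\end{proof}

\subsection{The Helson--Szeg\H{o} theorem}\label{sec:HS}

We work under the hypotheses of Theorem \ref{thm:HS} and replace $\omega_n$ by $1/u_n$. Let $X_j=\ell^2_A((n+1)^{-2j}\omega_n)$ for $j\geq0$. By Lemma \ref{lem:tri}, a lower triangular matrix bounded on $X$ is bounded on every $X_j$. For $2m>\kappa$, integration in polar coordinates gives
\[ \norm f_{X_m}^2\asymp\int_\bD|f|^2\rho_m\,dA,\qquad\rho_m(z)=\frac{(1-|z|)^{2m-1}}{c(1/(1-|z|))}. \]

\begin{lem}\label{lem:bloch}
Every $h\in T(X)$ is a Bloch function, and $T(X)\cap H^\infty=\Mult(X)$.
\end{lem}

\begin{proof}
Fix $m$ with $2m>\kappa$. Since $h'f=(T_hf)'$, the function $h'$ multiplies $X_m$ into $X_{m+1}$. For $j\ge m$, the squared norm of evaluation at $z$ on $X_j$ is comparable to $(1-|z|)^{-2j-1}c(1/(1-|z|))$. Hence $(1-|z|)|h'(z)|$ is bounded.

If $h$ is also bounded, it multiplies $X_m$. If $h$ multiplies $X_{j+1}$, then $S_h$ is bounded on $X_j$, and so is $M_h=T_h+S_h$. Descending induction gives $h\in\Mult(X)$.
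\end{proof}

The next lemma says that $M_\varphi M_{1/\varphi}^*$ is bounded. On $H^2$ this is the $A_2$ condition for $|\varphi|^2$; see \cite{CU}.

\begin{lem}\label{lem:toeplitz}
Let $\varphi=e^{g}$ or $\varphi=e^{-g}$. For all finite sums,
\[ \Big\Vert\varphi\sum a_ik_{\zeta_i}\Big\Vert\lesssim\Big\Vert\sum a_i\overline{\varphi(\zeta_i)}k_{\zeta_i}\Big\Vert . \]
\end{lem}

\begin{proof}
For $F\in H(\bD)$, the function $(I\mp T_g)(ze^{\pm g}F)$ vanishes at $0$ and has derivative $e^{\pm g}\Lambda F$. The matrices $I\mp T_g$ and their inverses are lower triangular and bounded on $X$, hence on every $X_j$. Thus $\norm{e^{\pm g}F}_{X_j}\asymp\norm{e^{\pm g}\Lambda F}_{X_{j+1}}$. This use of the resolvent goes back to \cite{AC}. By iteration, for large $m$,
\begin{equation}\label{eq:LP}
\norm{\varphi^{\pm1}F}\asymp\norm{\varphi^{\pm1}\Lambda^mF}_{L^2(\rho_m)},
\end{equation}
where both sides may be infinite.

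Write $d=|1-\zeta\bar z|$, $\delta=1-|z|$ and $\delta'=1-|\zeta|$, so that $\delta,\delta'\le d$. A Bloch function is Lipschitz in the hyperbolic metric, so $|\varphi(z)/\varphi(\zeta)|\lesssim(d^2/\delta\delta')^L$ for some $L$. By (K3) and doubling, for large $m$,
\begin{equation}\label{eq:schur}
|(\Lambda^{2m}K)(\zeta\bar z)|\,\Big|\frac{\varphi(z)}{\varphi(\zeta)}\Big|\sqrt{\rho_m(z)\rho_m(\zeta)}\lesssim\frac1{d^2}\Big(\frac{\delta\delta'}{d^2}\Big)^{m-\frac12-L-\frac\kappa2}\le\frac1{d^2}.
\end{equation}
The kernel $|1-\zeta\bar z|^{-2}$ defines a bounded operator on $L^2(\bD,dA)$, by Schur's test with the function $(1-|z|)^{-1/2}$.

Let $V=\sum a_ik_{\zeta_i}$ and $f=\sum a_i\overline{\varphi(\zeta_i)}k_{\zeta_i}$. Take $\psi$ bounded and compactly supported in $\bD$, with $\norm\psi_{L^2(\rho_m)}\le1$, and put
\[ w(\zeta)=\int_\bD(\Lambda^mK)(\zeta\bar z)\,\overline{\varphi(z)}\,\psi(z)\rho_m(z)\,dA(z). \]
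By \eqref{eq:LP} and \eqref{eq:schur}, $\norm{w/\varphi}\asymp\norm{\varphi^{-1}\Lambda^mw}_{L^2(\rho_m)}\lesssim1$. Therefore
\[ \Big|\int_\bD\varphi\,\Lambda^mV\,\bar\psi\,\rho_m\,dA\Big|=\Big|\sum a_i\overline{w(\zeta_i)}\Big|=|\langle f,w/\varphi\rangle|\lesssim\norm f . \]
Take the supremum over $\psi$ and use \eqref{eq:LP} again.
\end{proof}

Let $\cP$ be the closure in $H(\bD)$ of the finite sums $\sum\mu_ik_{\zeta_i}$ with $\mu_i\ge0$. It is a closed convex cone. Write $K=1/(1-B)$, where $B(x)=\sum_{n\geq1}b_nx^n$. By (K1), $|B|<1$, so $\Re K\ge1/2$.

\begin{lem}\label{lem:log}
If $V\in\cP$ and $V\not\equiv0$, then $\Re V>0$ and $\norm{T_{\log V}}\le2\pi e$.
\end{lem}

\begin{proof}
Every $V\in\cP$ satisfies $\Re V\ge V(0)/2\geq0$, and the first claim follows from the minimum principle. By Fatou's lemma it suffices to prove the second for finite sums.

Put $B_\zeta(z)=B(z\bar\zeta)$. Since $u_m=\sum_nb_nu_{m-n}$ for $m\geq1$, the Cauchy--Schwarz inequality gives
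\[ |\widehat{B_\zeta f}(m)|^2\le u_m\sum_nb_n|\zeta|^{2n}|\hat f(m-n)|^2/u_{m-n}. \]
Hence $\norm{M_{B_\zeta}}^2\le B(|\zeta|^2)<1$, and $M_{k_\zeta}=(I-M_{B_\zeta})^{-1}$ has real part at least $\frac12I$. So $M_V$ has strictly positive real part, and its Cayley transform is a contraction with spectrum in $\bD$.

The functions $w^{\pm i/\pi}$ are bounded by $e^{1/2}$ in the right half-plane. By von Neumann's inequality, $\phi=V^{i/\pi}$ and $1/\phi$ are multipliers of norm at most $e^{1/2}$. Finally $T_{\log V}=-i\pi T_\phi M_{1/\phi}$, and Theorem \ref{thm:general} gives the bound.
\end{proof}

\begin{lem}\label{lem:major}
There is a constant $A\geq1$ with the following property. For $\varphi=e^{\pm g}$ and $f\in X$, there is $V\in\cP$ with $\Re V\ge|f/\varphi|$ in $\bD$ and $\norm{\varphi V}\le A\norm f$.
\end{lem}

\begin{proof}
Fix finitely many points $\zeta_i$, and put $G_{ij}=\Re K(\zeta_i\bar\zeta_j)\ge1/2$ and $w_i=|\varphi(\zeta_i)|$. The function
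\[ \tfrac12\sum G_{ij}\mu_i\mu_j-\sum\mu_i|f(\zeta_i)|/w_i \]
attains its minimum on $\{\mu_i\ge0\}$. At a minimum, $V=\sum\mu_ik_{\zeta_i}$ satisfies $\Re V(\zeta_i)\ge|f(\zeta_i)|/w_i$, with equality when $\mu_i>0$.

Let $E^2=\sum G_{ij}w_iw_j\mu_i\mu_j$. If $|\theta_i|\le1$, then
\begin{equation}\label{eq:phase}
\Big\Vert\sum\theta_iw_i\mu_ik_{\zeta_i}\Big\Vert\le2E .
\end{equation}
Indeed, for real $\theta_i$ the squared norm is $\sum G_{ij}\theta_i\theta_jw_iw_j\mu_i\mu_j\le E^2$, and in general we separate real and imaginary parts. Using $2w_iw_j\le w_i^2+w_j^2$ and suitable unimodular $\theta_i$, we get
\[ E^2\le\sum w_i^2\mu_i\Re V(\zeta_i)=\sum w_i\mu_i|f(\zeta_i)|=\Big\langle f,\sum\theta_iw_i\mu_ik_{\zeta_i}\Big\rangle\le2E\norm f . \]
Lemma \ref{lem:toeplitz} and \eqref{eq:phase} now give $\norm{\varphi V}\lesssim E\le2\norm f$. Let the finite sets increase to a dense subset of $\bD$, and pass to a locally uniformly convergent subsequence.
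\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
Put $\varphi_n=e^{-g}$ for even $n$ and $\varphi_n=e^g$ for odd $n$. Starting from $f_0=1$, use Lemma \ref{lem:major} to choose $V_n\in\cP$ with
\[ \Re V_n\ge|f_n/\varphi_n|,\qquad f_{n+1}:=\varphi_nV_n,\qquad\norm{f_{n+1}}\le A\norm{f_n}. \]
Then $\Re V_{n+1}\ge|\varphi_n^2V_n|$. With $t=1/(2A)$, the series $V_+=\sum_{n\text{ even}}t^nV_n$ and $V_-=\sum_{n\text{ odd}}t^nV_n$ converge locally uniformly to nonzero elements of $\cP$. They satisfy
\[ |V_-|\ge\Re V_-\ge t|e^{-2g}V_+|,\qquad|V_+|\ge\Re V_+\ge t|e^{2g}V_-| . \]
Thus $v=\frac12(\log V_+-\log V_-)$ satisfies $|\Re(g-v)|\le\frac12\log(2A)$. The other two properties follow from Lemma \ref{lem:log}.
\end{proof}

\subsection{Construction of the kernel}

Theorem \ref{thm:kernel} is not needed for the power weights. Its proof constructs $1/K$ one dyadic scale at a time, and then estimates the coefficients of $K$ by arguments familiar from renewal theory.

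\begin{proof}[Proof of Theorem \ref{thm:kernel}]
\emph{Step 1: the dyadic masses.} For $j\ge0$ let
\[ \gamma_j=2^jc(2^j),\qquad\Gamma_j=\sum_{i\le j}\gamma_i\asymp W(2^j),\qquad\eta_j=\frac{\gamma_j}{\Gamma_j},\qquad U_j=\max_{i\le j}\frac{2^i}{\Gamma_i}. \]
Consecutive terms of each sequence are comparable, and $U_j\le U_{j+1}\le2U_j$. Condition \eqref{P} gives $\Gamma_j\lesssim2^{j-i}\Gamma_i$ for $i\le j$, so $U_j\asymp2^j/\Gamma_j$. With $U_{-1}=0$, define
\[ \theta_j=\sum_{i\ge0}4^{-|i-j|}\Big(1-\frac{U_{i-1}}{U_i}\Big). \]
Then $\theta_j\le2$, $\theta_0\ge1$, $\frac14\le\theta_{j+1}/\theta_j\le4$ and $\theta_jU_j\ge U_j-U_{j-1}$. Moreover,
\begin{equation}\label{eq:theta}
\sum_{j\le J}\theta_jU_j\le4U_J,\qquad\theta_j\ge4^{-L}\Big(1-\frac{U_j}{U_{j+L}}\Big)\quad(L\ge1).
\end{equation}
In the first sum, the indices $i\le J$ contribute at most $3U_J$, since $U_j/U_i\le2^{|i-j|}$, and the others at most $U_J$. The second inequality comes from the indices $j<i\le j+L$.

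Fix a large $L$. If $\eta_j$ is small enough, then $\Gamma_{j+L}\le2\Gamma_j$ and so $U_{j+L}\ge2U_j$. Hence, by \eqref{eq:theta}, there is $\delta\in(0,1)$ such that $\eta_j\le\delta$ implies $\theta_j\ge\delta$.

Put $a_j=\theta_j\eta_j/\Gamma_j$ and $a_\infty=\lim_j1/\Gamma_j$. We claim that
\begin{equation}\label{eq:Q}
Q_J:=a_\infty+\sum_{j\geq0}a_j\min(1,2^{j-J})\asymp1/\Gamma_J .
\end{equation}
The upper bound follows from \eqref{eq:theta}, from $2^ja_j\le\theta_jU_j$, and from $\eta_j/\Gamma_j\asymp1/\Gamma_{j-1}-1/\Gamma_j$ for $j\geq1$.

For the lower bound, suppose first that $\eta_J\le\delta$. Let $j_1>J$ be the first index with $\eta_{j_1}>\delta$, or $j_1=\infty$ if there is none. Then $a_j\gtrsim1/\Gamma_{j-1}-1/\Gamma_j$ for $J<j\le j_1$, and $a_{j_1}\gtrsim1/\Gamma_{j_1}$. Summing gives $Q_J\gtrsim1/\Gamma_J$.

If $\eta_J>\delta$, let $j_0$ be the least index such that $\eta_j>\delta$ for $j_0\le j\le J$. Then $\theta_{j_0}\ge\delta/4$, and
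\[ 2^JQ_J\gtrsim\sum_{j=j_0}^J\theta_jU_j\gtrsim U_{j_0}+\sum_{j_0<j\le J}(U_j-U_{j-1})=U_J . \]
This proves \eqref{eq:Q}.

\emph{Step 2: definition and size of $K$.} Take $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t>0$. Put
\[ b_n=\sum_{j\ge0}a_j2^{-j}\chi(2^{-j}n),\qquad\psi(x)=a_\infty+\sum_{n\ge1}b_n(1-x^n),\qquad K=1/\psi . \]
Then $nb_n\asymp a_j$ for $2^j\le n<2^{j+1}$. The function $\psi(0)K$ satisfies (K1), so it remains to prove (K2) and (K3) for $K=\sum u_nx^n$.

Let $x\in\bD$, put $d=|1-x|$, and choose $J\ge0$ with $2^J\asymp1/d$. For integers $M>1/d$ we have $\sum_{M\le n<5M}\Re(1-x^n)\ge4M-2/d\ge2M$. Hence
\[ |\psi(x)|\geq\Re\psi(x)\gtrsim a_\infty+\sum_{n>1/d}b_n . \]
It follows that also $|\sum_{n\le1/d}b_n(1-x^n)|\lesssim|\psi(x)|$. For $n\le1/d$ we have $|1-x^n-n(1-x)|\le nd/2$, so this last sum has modulus at least $\frac d2\sum_{n\le1/d}nb_n$. Altogether, $|\psi(x)|\asymp Q_J\asymp1/\Gamma_J$.

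\emph{Step 3: derivatives.} For $i\ge1$, summing by parts $2i$ times gives
\[ \Big|\sum_nn^i\chi(2^{-j}n)x^n\Big|\lesssim2^{j(i+1)}(1+2^jd)^{-2i}. \]
Therefore
\[ E_i:=\Gamma_Jd^i|D^i\psi(x)|\lesssim\Gamma_J\sum_ja_j2^{-i|j-J|}. \]
Since $\Gamma_Ja_j\lesssim C^{|j-J|}\eta_J$, there is $i_0$ such that $E_i\lesssim\eta_J$ for $i\ge i_0$.

We claim that $E_i\lesssim\eta_J^\tau$ for all $i\ge1$, with a fixed $\tau>0$. By \eqref{eq:Q} we may assume $\eta_J\le1/64$. Fix $\beta\ge1$ such that $\gamma_j\le2^{\beta|j-J|}\gamma_J$ for all $j,J$. Let $L\geq0$ be the largest integer with $2^{\beta L}\le\eta_J^{-1/2}$. Then
\[ \sum_{|j-J|\le L}\gamma_j\le4\eta_J^{1/2}\Gamma_J\le\Gamma_J/2, \]
so $L<J$ and $\Gamma_{J-L}\ge\Gamma_J/2$. The terms with $|j-J|\le L$ thus contribute $O(\eta_J^{1/2})$ to the bound for $E_i$. The remaining terms contribute at most $2^{-L}\Gamma_J(Q_{J-L}+Q_J)\lesssim2^{-L}$. The claim follows with $\tau=1/(2\beta)$.

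Now $D^mK$ is a linear combination of terms $\psi^{-l-1}D^{i_1}\psi\cdots D^{i_l}\psi$ with $i_s\geq1$ and $i_1+\dots+i_l=m$. If $m\ge i_0/\tau$, then either some $i_s\ge i_0$ or $l\ge1/\tau$. Hence
\begin{equation}\label{eq:der}
|D^mK(x)|\lesssim\Gamma_Jd^{-m}\quad(m\ge0),\qquad|D^mK(x)|\lesssim\gamma_Jd^{-m}\quad(m\ge i_0/\tau).
\end{equation}
We have $\gamma_J\asymp c(1/d)/d$, and $\Gamma_J/\gamma_J$ is at most a constant times a power of $1/d$. Expanding $(I+D)^m$ therefore gives (K3).

\emph{Step 4: coefficients.} From now on $2^J\le n<2^{J+1}$. Apply Cauchy's formula on the circle $|x|=n/(n+1)$, where $d\asymp1/n+|\arg x|$. Take first $D^mK$ with $m$ large, and then $D^3((1-x)K)$. By \eqref{eq:der},
\begin{equation}\label{eq:coef}
u_n\lesssim c_n,\qquad|u_n-u_{n-1}|\lesssim W(n)/n^2 .
\end{equation}
All $u_n$ are positive, so it remains to show $u_n\gtrsim c_n$ for large $n$.

Let $\bar b_i=a_\infty+\sum_{l>i}b_l$. Then $\psi=(1-x)\sum\bar b_ix^i$, so $\sum_{i\le n}\bar b_iu_{n-i}=1$ for all $n$. By \eqref{eq:Q}, $\sum_{i\le n}\bar b_i\lesssim n/W(n)$. Since $(\sum_{i\le n}\bar b_i)(\sum_{i\le n}u_i)\ge n+1$, we obtain $\sum_{i\le n}u_i\gtrsim W(n)$. The identity $DK=K^2\sum lb_lx^l$ now gives
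\[ nu_n\ge\sum_{i,l\le n/4}u_iu_l\,(n-i-l)b_{n-i-l}\gtrsim W(n)^2a_J, \]
that is, $u_n\gtrsim\theta_Jc_n$. So we only have to treat the case where $\theta_J$ is below a small constant of our choice.

For $0<\varepsilon\le1/2$, split the sum $\sum\bar b_iu_{n-i}=1$ at $i=\varepsilon n$ and use \eqref{eq:coef}:
\[ 1\le C_0\Big(\frac{nu_n}{W(n)}+\varepsilon+\bar b_{\lfloor\varepsilon n\rfloor}W(n)\Big), \]
with $C_0\ge1$ independent of $\varepsilon$. Fix $\varepsilon=1/(3C_0)$ and let $L$ be large. If $\theta_J\le4^{-L}/2$, then $U_{J+L}\le2U_J$ by \eqref{eq:theta}, so $Q_{J+L}\lesssim2^{-L}/\Gamma_J$. Hence
\[ \bar b_{\lfloor\varepsilon n\rfloor}W(n)\lesssim\Gamma_J\Big(\sum_{|j-J|\le L}a_j+Q_{J+L}\Big)\lesssim C_L\theta_J+2^{-L}. \]
Choose $L$ large and then $\theta_J$ small, so that the left side is at most $1/(3C_0)$. We conclude that $u_n\gtrsim W(n)/n\gtrsim c_n$.
\end{proof}

\subsection{Quasi-nilpotent symbols far from the multipliers}\label{sec:counter}

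Here $\omega$ is doubling, and $P_n$ is the projection onto the polynomials of degree less than $n$. All the examples come from one lemma.

\begin{lem}\label{lem:hump}
Let $q_1,q_2,\dots$ be polynomials with nonnegative coefficients, and let $0=n_0<n_1<\cdots$ be integers with
\[ \sup_j\norm{M_{q_j}}<\infty,\qquad\norm{M_{q_j}P_{n_{j-1}}}\lesssim2^{-j},\qquad n_j\ge2^j\deg q_j . \]
Then $g=\sum q_j$ belongs to $T(X)$ and $\sigma(T_g)=\{0\}$.
\end{lem}

\begin{proof}
The series converges in $X$, since $q_j=M_{q_j}P_{n_{j-1}}1$ for $j\ge2$. For $n>k$, the $(n,k)$ entry of $T_{q_j}$ is $\frac{n-k}n\hat q_j(n-k)$. By positivity, $\norm{T_{q_j}P_n}\le\norm{M_{q_j}P_n}$ and $\norm{(I-P_n)T_{q_j}}\le\norm{M_{q_j}}\deg q_j/n$. In particular $T_{q_j}$ is compact.

Put $\Pi_j=P_{n_j}-P_{n_{j-1}}$ and $A_j=\Pi_jT_{q_j}\Pi_j$. The operator
\[ T_{q_j}-A_j=T_{q_j}P_{n_{j-1}}+(I-P_{n_j})T_{q_j}(I-P_{n_{j-1}}) \]
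is compact and has norm $O(2^{-j})$. So $T_g$ is a compact perturbation of the bounded block diagonal operator $A=\bigoplus A_j$.

By triangularity, the inverse of $I-\lambda A_j$ on the range of $\Pi_j$ is the compression of $(I-\lambda T_{q_j})^{-1}$. By \eqref{eq:factor}, the latter equals $M_{e^{\lambda q_j}}S_{e^{-\lambda q_j}}$, whose norm is at most $\exp(2|\lambda|\norm{M_{q_j}})$. Thus $I-\lambda A$ is invertible for every $\lambda$, and $I-\lambda T_g$ is Fredholm of index zero. It is injective because $T_g$ is strictly lower triangular, so it is invertible.
\end{proof}

Since $\norm{M_qP_n}\le C_n\norm q$, the hypotheses can be met by induction whenever each $q_j$ can be chosen with bounded multiplier norm and arbitrarily small norm in $X$.

\begin{prop}\label{prop:counter}
If condition {\rm(c)} of Theorem \ref{thm:main} fails, then there is $g\in T(X)$ with $\sigma(T_g)=\{0\}$ and $\dist(g)>0$.
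\end{prop}

\begin{proof}
\emph{Case 1: $p=1$.} Here $\inf\omega_n=0$. Take $q_j=z^{N_j}$, where $\omega_{N_j}=\min_{k\le N_j}\omega_k$ tends to $0$ rapidly. Then $\norm{M_{q_j}}\lesssim1$, and Lemma \ref{lem:hump} applies. Testing $T_w$ on $z^N$ gives $|\hat w(N)|\lesssim\norm{T_w}$ for $N\geq1$. We have $\hat g(N_j)\ge1$, while the coefficients of a multiplier tend to $0$. Hence $\dist(g)>0$.

\smallskip
\emph{Case 2: $1<p<\infty$, $p\ne2$.} Let $s_n=\omega_n^{-1/(p-1)}$ and $\Sigma(t)=\sum_{n\le t}s_n$. Since $X\not\subseteq\ell^1_A$, we have $\Sigma(t)\to\infty$. For integers $0\le a<\nu$, let $f^{[a]}$ be the part of the series $f$ whose exponents are congruent to $a$ modulo $\nu$. No implied constant below depends on $\nu$ or $a$. By doubling, for $t\ge t_0(\nu)$,
\begin{equation}\label{eq:class}
\sum_{n\le t,\ n\equiv a}s_n\asymp\sum_{n\equiv a}s_ne^{-n/t}\asymp\frac{\Sigma(t)}\nu .
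\end{equation}
Consider the polynomial
\[ q=\frac\nu{\Sigma(t)}\sum_{n\le t,\ n\equiv a}s_nz^n . \]
It satisfies $q(1)\asymp1$ and $\norm q^p\asymp(\nu/\Sigma(t))^{p-1}$, which tends to $0$ as $t\to\infty$.

We check that $\norm{M_q}\lesssim1$. In $\widehat{qf}(n)=\sum_k\hat q(n-k)\hat f(k)$, the terms with $k\ge n/2$ define an operator of norm $O(q(1))$, by doubling and Young's inequality. The other terms vanish unless $n<2t$. By H\"older's inequality and \eqref{eq:class}, their sum is at most a constant times
\[ \frac{\nu s_n}{\Sigma(t)}\sum_{k\le t,\ k\equiv n-a}|\hat f(k)|\lesssim s_n\Big(\frac\nu{\Sigma(t)}\Big)^{1/p}\norm{f^{[n-a]}}. \]
Take $p$-th powers, multiply by $\omega_n$ and sum over $n<2t$. As $\omega_ns_n^p=s_n$, the result is $O(\norm f^p)$ by \eqref{eq:class}.

We may therefore apply Lemma \ref{lem:hump} with one such polynomial, with large $t$, for each pair $(\nu,a)$. Let $g$ be the resulting symbol. We bound $\dist(g)$ from below in three steps.

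(i) Fix $(\nu,a)$ with its $q$ and $t$. Let $t'$ be the largest integer with $\Sigma(t')\le\varepsilon\Sigma(t)$, and put $r=e^{-1/t'}$, $R=e^{-1/t}$. We may assume that $t$ was chosen so large that $t'\ge t_0(\nu)$. By \eqref{eq:class}, $q(R)\gtrsim1$ and $q(r)\lesssim\varepsilon$. Fix a small $\varepsilon$, independent of $\nu$ and $a$. All coefficients are nonnegative, so
\[ g^{[a]}(R)-g^{[a]}(r)\ge q(R)-q(r)\gtrsim1 . \]

(ii) Let $w\in T(X)$ and $f=\sum_{k\le t',\ \nu|k}s_kz^k$. Then $\norm f^p\asymp\Sigma(t)/\nu$, and $f\gtrsim\Sigma(t)/\nu$ on $[r,R]$. The function $F=(T_wf)^{[a]}$ satisfies $F'=f\,(w^{[a]})'$. By H\"older's inequality and \eqref{eq:class},
\[ |w^{[a]}(R)-w^{[a]}(r)|\lesssim\frac\nu{\Sigma(t)}\sum_n|\hat F(n)|R^n\lesssim\Big(\frac\nu{\Sigma(t)}\Big)^{1/p}\norm F\lesssim\norm{T_w}. \]

(iii) Let $h\in\Mult(X)$ and $s=\min(p,p')<2$. We claim that
\begin{equation}\label{eq:poly}
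\sum_{a<\nu}\norm{h^{[a]}}_\infty^s\lesssim\nu^{s/2}\norm{M_h}^s .
\end{equation}
Apply $M_h$ to $z^nf$, with $f$ a polynomial, and let $n\to\infty$. By doubling, convolution with $\hat h$ has norm $O(\norm{M_h})$ on $\ell^p(\mathbb Z)$, and hence on $\ell^s(\mathbb Z)$ by transposition. Dilating $h$ does not increase this norm, so we may assume $\hat h\in\ell^1$.

Let $|h^{[a]}|$ attain its maximum at the point $\zeta_a$ of the unit circle. Put $F_a=\sum_{n<L}(\bar\zeta_az)^{\nu n}$ and $F=\sum_a\epsilon_aF_a$, with independent random signs $\epsilon_a$. The series $h^{[a]}F$ have disjoint supports, so Jensen's inequality gives
\[ \sum_a\norm{h^{[a]}F_a}_{\ell^s}^s\le\mathbb E\sum_a\norm{h^{[a]}F}_{\ell^s}^s=\mathbb E\norm{hF}_{\ell^s}^s\lesssim\norm{M_h}^sL\nu^{s/2}. \]
As $L\to\infty$, $L^{-1}\norm{h^{[a]}F_a}_{\ell^s}^s\to|h^{[a]}(\zeta_a)|^s$. This proves \eqref{eq:poly}.

Now (i), and (ii) with $w=g-h$, give $1\lesssim\norm{T_{g-h}}+\norm{h^{[a]}}_\infty$ for all $(\nu,a)$. By \eqref{eq:poly}, $\min_a\norm{h^{[a]}}_\infty\to0$ as $\nu\to\infty$. Hence $\dist(g)\gtrsim1$.

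\smallskip
\emph{Case 3: $p=2$ and \eqref{P} fails.} Given an integer $M\geq1$, put
\[ \xi=M^{-1/2}\sum_{k<M}z^k,\qquad\mu(n)=\max\big(\{W(M)/M\}\cup\{c_k:M\le k<n\}\big). \]
By doubling, $\mu(2n)\lesssim\mu(n)$ for $n\ge M$. Let $q=M^{-1/2}z^N\xi$, where $N\ge M$ and $c_N\ge\mu(N)$. For $M\le n\le2N$,
\[ \norm{qP_nf}_{\ell^2}\le M^{-1/2}\norm{P_Mf}_{\ell^1}+\norm{(P_n-P_M)f}_{\ell^2}\le2\mu(n)^{1/2}\norm f . \]
The exponents of $qP_nf$ lie in $[N,4N]$, and $\norm{M_q(I-P_{2N})}\lesssim1$ by doubling. Hence
\begin{equation}\label{eq:block}
\norm{M_qP_n}^2\lesssim\mu(n)/c_N\quad(n\le2N),\qquad\norm{M_q}\lesssim1 .
\end{equation}

We choose the $q_j$ in consecutive groups of lengths $L=1,2,\dots$. Each group has its own $M$, at least as large as the last $n_j$ chosen before it. Within a group, let $N_j\ge M$ be the least integer with
\[ c_{N_j}\ge4^j\mu(\max(n_{j-1},2M)), \]
and put $q_j=M^{-1/2}z^{N_j}\xi$ and $n_j=2^{j+1}N_j$. Then $N_j\ge\max(n_{j-1},2M)$ and $c_{N_j}\ge\mu(N_j)$. By minimality and doubling, $\mu(n_j)\le C_j\,\mu(\max(n_{j-1},2M))$, with $C_j$ independent of $M$.

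The $L$ steps can therefore be completed provided that $\sup_{N\ge M}Mc_N/W(M)$ exceeds a bound independent of $M$. Since \eqref{P} fails, there are arbitrarily large $M$ with this property. By \eqref{eq:block}, Lemma \ref{lem:hump} applies and yields a quasi-nilpotent $T_g$.

For $j$ in a given group, define
\[ \ell_j(w)=\frac1{N_j}\langle\xi Dw,z^{N_j}\xi\rangle_{H^2}=\sum_{|k|<M}\Big(1-\frac{|k|}M\Big)\Big(1+\frac k{N_j}\Big)\hat w(N_j+k). \]
Then $\ell_j(g)\ge\ell_j(q_j)\ge1/2$. Also $N_j\ell_j(w)=\langle DT_w(z^{N_j}\xi),z^{2N_j}\xi\rangle_{H^2}$, so $|\ell_j(w)|\lesssim\norm{T_w}$ by doubling.

For a multiplier $h$, write $\xi Dh=D(h\xi)-hD\xi$. The polynomials $z^{N_j}\xi$ have disjoint supports, so Bessel's inequality gives $(\sum_j|\ell_j(h)|^2)^{1/2}\le3\norm h_\infty$ over the group. For some $j$, then,
\[ \tfrac12-3\norm h_\infty L^{-1/2}\le|\ell_j(g-h)|\lesssim\norm{T_{g-h}}. \]
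Letting $L\to\infty$ gives $\dist(g)\gtrsim1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:power}]
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{prop:counter}. Assume (c). By Theorem \ref{thm:general}, it suffices to prove the assertion about the four points, which we can then apply with any $\lambda>r(T_g)$.

Suppose that $X\subseteq\ell^1_A$. Doubling gives $\omega_{n+k}\lesssim\omega_n+\omega_k$, so $\norm{fg}\lesssim\norm f_{\ell^1}\norm g+\norm f\norm g_{\ell^1}$, and $X$ is an algebra. Every $g\in T(X)$ equals $g(0)+T_g1\in X$ and is therefore a multiplier.

Suppose that $p=2$ and \eqref{P} holds. Renorm $X$ by means of Theorem \ref{thm:kernel}. Let $\pm\lambda,\pm i\lambda\notin\sigma(T_g)$ and put $G=g/\lambda$. Theorem \ref{thm:HS}, applied to $G$ and to $G/i$, gives $v_1,v_2$ with $\norm{T_{v_j}}\le2\pi e$ such that
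\[ \Im v_1,\qquad\Im v_2,\qquad\Re(G-v_1),\qquad\Im(G-iv_2) \]
are all bounded. The function $h=G-v_1-iv_2\in T(X)$ has real part $\Re(G-v_1)+\Im v_2$ and imaginary part $\Im(G-iv_2)-\Im v_1$. It is thus bounded, and it is a multiplier by Lemma \ref{lem:bloch}. Consequently
\[ \dist(g)\le\norm{T_{g-\lambda h}}\le4\pi e|\lambda| \]
in the new norm. Returning to the original norm changes only the constant.

For $\omega_n=(n+1)^\alpha$, condition (c) reduces to the one stated in Corollary \ref{cor:power}. When $p=2$ and $\alpha\ge0$ no renorming is needed, so the constant is $4\pi e$.
\end{proof}

\section{A miscellaneous result}

The proof of Theorem \ref{thm:CS} in \cite{CS} uses the algebra $\mathcal S_p^L$ of lower triangular matrices $S$ such that the entrywise product $S\odot A$ is bounded on $\ell^p$ for every bounded lower triangular $A$. Section 2.1 of that paper asks whether every such $S$ is the lower triangular part of a Schur multiplier on $\mathcal B(\ell^p)$. It is, by a duality argument of the kind used in \cite[Chapter 5]{Pi}. For $p=2$, compare the work on partially defined Schur multipliers in \cite{PPS}.

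\begin{prop}
For $1<p<\infty$, every $S\in\mathcal S_p^L$ extends to a Schur multiplier on $\mathcal B(\ell^p)$ with the same norm.
\end{prop}

\begin{proof}
For a finitely supported matrix $Z$, let $\norm Z_*$ be the infimum of $\norm A\norm x_p\norm y_{p'}$ over all representations $Z_{nk}=y_nA_{nk}x_k$.

This functional is subadditive. Represent $Z^1,Z^2$ with $\norm{A^i}\le1$ and $\norm{x^i}_p^p=\norm{y^i}_{p'}^{p'}=t_i$. Put $x=(|x^1|^p+|x^2|^p)^{1/p}$ and $y=(|y^1|^{p'}+|y^2|^{p'})^{1/p'}$. With the convention $0/0=0$, the matrix
\[ A=\sum_{i=1}^2\operatorname{diag}(y^i/y)\,A^i\operatorname{diag}(x^i/x) \]
is a contraction, by H\"older's inequality. The triple $A,x,y$ represents $Z^1+Z^2$, and $\norm x_p\norm y_{p'}=t_1+t_2$.

Let $Z$ be lower triangular. In any representation of $Z$, replace by zero the rows of $A$ where $y$ vanishes and the columns where $x$ vanishes. This makes $A$ lower triangular without increasing its norm. Hence $|\sum S_{nk}Z_{nk}|\le\norm S_{\mathcal S_p^L}\norm Z_*$.

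By the Hahn--Banach theorem, this functional extends with the same bound to all finitely supported $Z$. The extension is given by a matrix $\tilde S$ whose lower triangular part is $S$, and the bound says that $\norm{\tilde S\odot A}\le\norm S_{\mathcal S_p^L}\norm A$ for all $A\in\mathcal B(\ell^p)$.
\end{proof}

\end{document}
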